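# Sharp bounds for the numerical index with respect to an operator on $L_p$ and $C(K)$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín, Merí, Pérez and Quero bounded the numerical index with respect to any operator into or out of real $\ell_p$ by a constant $M_p$. We lower this bound for every $p\neq2$. For atomless $L_p$ we show that the possible indices fill exactly $[0,n(L_p)]$. We then determine the asymptotic behaviour of $n(L_p)$ as $p\to1$ and $p\to\infty$, which differs between real and complex scalars. Finally, we prove that the index with respect to an operator between arbitrary $C(K)$ spaces is $0$ or $1$.

## 1. Introduction

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $\mathbb T=\{\sigma\in\mathbb K:|\sigma|=1\}$. For $G,U\in\mathcal L(X,Y)$ with $\|G\|=1$, put
$$v_G(U)=\inf_{\delta>0}\sup\{|y^*(Ux)|:\ \|x\|=\|y^*\|=1,\ \operatorname{Re}y^*(Gx)>1-\delta\}$$
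and $n_G=\inf\{v_G(U):\|U\|=1\}$. Write $\mathcal N(X,Y)$ for the set of all $n_G$ with $G\in\mathcal L(X,Y)$ of norm one. The case $G=\mathrm{Id}_X$ gives the classical numerical radius $v$ and numerical index $n(X)$.

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Set
$$M_p=\max_{0\le t\le1}\frac{|t^{p-1}-t|}{1+t^p},\qquad \kappa_p=\max_{t\ge0}\frac t{1+t^p}=p^{-1/p}q^{-1/q}.$$
Let $m_p=M_p$ for real scalars and $m_p=\kappa_p$ for complex scalars. Every infinite-dimensional $L_p(\mu)$ has numerical index $n_p:=\inf_N n(\ell_p^N)$; see [4, Proposition 6.1]. By duality, $n_p=n_q$ and $m_p=m_q$.

### Previous results

Among the main results of [1] are the inclusions, for real scalars,
$$\mathcal N(X,\ell_p)\subseteq[0,M_p],\qquad \mathcal N(\ell_p,Y)\subseteq[0,M_p],\tag{1}$$
and their analogues with $[0,1/2]$ for complex Hilbert spaces. Choi, Han and Jung [8] extend the first inclusion to Lipschitz maps, with the same constant.

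It is also proved in [1] that $\mathcal N(C(K_1),C(K_2))\subseteq\{0,1\}$ under various hypotheses of metrizability, scatteredness or disconnectedness. Remark 4.16 there leaves open the case of Sharir's extreme operators, which are not weighted compositions.

The value of $n_p$ is a long-standing open problem. The best results I know are these.

* In the real case, Martín, Merí and Popov [2, 3] obtained $n_p\ge c\,\kappa_pM_p$ with an absolute constant $0<c\le1/4$. In the complex case there is the Bohnenblust–Karlin bound $n_p\ge1/e$. Neither bound tends to $1$ as $p\to\infty$.
* It was conjectured in [3] that $n_p=m_p$. Chiclana [5] proved $n(\ell_p^2)=M_p$ in the real case.
* Colbrook [6] (real case) and Perelmuter [7] (complex case) proved that $n_p<m_p$ for all $p\ne2$.

### New results

**Theorem A.** *The following hold for real or complex scalars.*

*(a) If $E=L_p(\mu)$ with $\mu$ nonzero, $\sigma$-finite and atomless, then for all $X,Y$,*
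$$\mathcal N(X,E)\subseteq[0,n_p],\qquad\mathcal N(E,Y)\subseteq[0,n_p].$$

*(b) If $E=\ell_p(\Gamma)$ with $\Gamma$ infinite, then for all $X,Y$,*
$$\mathcal N(X,E)\subseteq[0,n_p^{1/q}m_p^{1/p}],\qquad\mathcal N(E,Y)\subseteq[0,n_p^{1/p}m_p^{1/q}].$$

*(c) For each of these spaces $E$ there are $X,Y$ such that $\mathcal N(X,E)$ and $\mathcal N(E,Y)$ contain $[0,n_p]$.*

Thus (a) is optimal. Since $n_p<m_p$, part (b) strictly improves (1) for every $p\ne2$. The next theorem estimates $n_p$.

**Theorem B.** *(a) In the real case, for every $p$,*
$$n_p\ge\frac{\kappa_pM_p}{1+\kappa_pM_p}.$$

*(b) In the real case, as $p\to\infty$, both $n_p^{\,p}$ and $M_p^{\,p}$ equal $\frac1{2ep}\bigl(1+O(\frac{\log^2p}p)\bigr)$. Hence*
$$n_p=1-\frac{\log(2ep)}p+O\Big(\frac{\log^2p}{p^2}\Big).$$

*(c) In the complex case, for large $p$, the number $n_p^{\,p}$ lies between two positive absolute multiples of $p^{-3/2}\sqrt{\log p}$. Hence*
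$$n_p=1-\frac{3\log p-\log\log p}{2p}+O\Big(\frac1p\Big).$$

*As $p\to1$, the same formulas hold with $q$ in place of $p$.*

In particular, $n_p\to1$ at both endpoints. The real conjecture $n_p=M_p$ is correct up to $O(p^{-2}\log^2p)$, whereas the complex conjecture fails at leading order: $(1-n_p)/(1-\kappa_p)\to3/2$. The best constant in (1) lies between $n_p$ and $M_p$, so it also has the expansion in (b).

**Theorem C.** *Let $K_1,K_2$ be arbitrary compact Hausdorff spaces, and let $G:C(K_1)\to C(K_2)$ have norm one, over either field. If $Gf=u\cdot(f\circ\chi)$ with $u:K_2\to\mathbb T$ and $\chi:K_2\to K_1$ continuous, then $n_G=1$. Otherwise $n_G=0$.*

This removes the topological hypotheses from [1, Theorems 4.14 and 4.15] and answers the question in [1, Remark 4.16].

I do not obtain a closed formula for $n_p$, and I do not know whether the bounds in Theorem A(b) can be lowered to $n_p$.

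## 2. Tools

For a unit vector $w$ of a Banach space $W$, let
$$n(W,w)=\inf_{\|z\|=1}\sup\{|w^*(z)|:\|w^*\|=w^*(w)=1\}.$$
Then $n_G=n(\mathcal L(X,Y),G)$. We use the following facts from [1] (Lemmas 3.2 and 3.7, Proposition 3.6 and Example 4.4).

* **(F1)** $v_G(U)=\lim_{t\downarrow0}\max_{\sigma\in\mathbb T}(\|G+t\sigma U\|-1)/t$. In particular, $v_{G^*}(U^*)=v_G(U)$.
* **(F2)** $v_G(TG)\le v(T)$ for $T\in\mathcal L(Y)$.
* **(F3)** For unit vectors $z^*\in Z^*$ and $w\in W$, we have $n_{z^*\otimes w}=n(Z^*,z^*)\,n(W,w)$.
* **(F4)** There is a space $Z$ with $\{n(Z^*,z^*):\|z^*\|=1\}=[0,1]$.

Put $\phi(z)=|z|^{p-2}\bar z$, with $\phi(0)=0$, and $\langle f,g\rangle=\int fg\,d\mu$. For an operator $T$ on $L_p(\mu)$, write $Q_T(f)=\langle Tf,\phi(f)\rangle$. Then $v(T)=\sup_{\|f\|\le1}|Q_T(f)|$.

The number $m_p$ is the numerical radius of a norm-one matrix on $\ell_p^2$ with zero diagonal: $(x,y)\mapsto(-y,x)$ in the real case and $(x,y)\mapsto(0,x)$ in the complex case.

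Let $A$ be a matrix on $\ell_p^N$, and let $F=(F_1,\dots,F_N)$ have independent, $p$-integrable random coordinates. Taking expectations in $|Q_A(F)|\le v(A)\|F\|^p$ gives
$$\Big|\sum_iA_{ii}\,\mathbb E|F_i|^p+\sum_{i\ne j}A_{ij}\,\mathbb E\phi(F_i)\,\mathbb EF_j\Big|\le v(A)\sum_i\mathbb E|F_i|^p.\tag{2}$$
This inequality underlies both Theorem A and Theorem B.

**Lemma 1.** *Let $u_1,\dots,u_N\in L_p(\mu)$ be unit vectors with disjoint supports $\Omega_i$. Define*
$$\tilde Af=\sum_iA_{ii}1_{\Omega_i}f+\sum_{i\ne j}A_{ij}\langle f,\phi(u_j)\rangle u_i .$$
*Then $v(\tilde A)\le v(A)$, and $\tilde A(\sum_j\xi_ju_j)=\sum_i(A\xi)_iu_i$ for all $\xi\in\mathbb K^N$.*

*Proof.* The identity is immediate. Given $f$, take independent $F_i$, where $F_i$ has the distribution of $f/u_i$ under the probability $|u_i|^p\,d\mu$. Then
$$\mathbb EF_i=\langle f,\phi(u_i)\rangle,\qquad \mathbb E\phi(F_i)=\langle u_i,\phi(f)\rangle,\qquad \mathbb E|F_i|^p=\|1_{\Omega_i}f\|^p.$$
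So (2) gives $|Q_{\tilde A}(f)|\le v(A)\|f\|^p$. ∎

## 3. Proof of Theorem A

First let $G:X\to E$ have norm one. Let $A$ be a matrix on $\ell_p^N$, and let $\xi\in\ell_p^N$ be a unit vector with no zero coordinate.

**Part (a).** Let $f=Gx\ne0$ with $\|x\|\le1$. Since $\mu$ is atomless, we can write $f=\|f\|\sum_i\xi_iu_i$ with disjointly supported unit vectors $u_i$. By Lemma 1 and (F2),
$$n_G\|f\|\,\|A\xi\|\le n_G\|\tilde AG\|\le v_G(\tilde AG)\le v(A).$$
Taking suprema over $x$ and $\xi$ gives $n_G\|A\|\le v(A)$. Hence $n_G\le n_p$.

**Part (b).** For $0<\eta<1$, put
$$S_\eta=\{Gx:\|x\|\le1,\ \|Gx\|>1-\eta\},\qquad f^{[\eta]}=f1_{\{|f|\le\eta\}},\qquad r_\eta=\sup_{f\in S_\eta}\|f^{[\eta]}\|.$$
As $\eta\downarrow0$, the numbers $r_\eta$ decrease to some $r\in[0,1]$.

Suppose $\|f\|,\|y^*\|\le1$ and $\operatorname{Re}\langle f,y^*\rangle>1-\delta$. Then $\|y^*+\phi(f)\|>1-\delta+(1-\delta)^p$. By uniform convexity of $\ell_q(\Gamma)$, we have $\|y^*-\phi(f)\|\to0$ uniformly as $\delta\to0$. Consequently, for every $\eta$,
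$$v_G(U)\le\sup\{|\langle Ux,\phi(Gx)\rangle|:\|x\|\le1,\ \|Gx\|>1-\eta\}.\tag{3}$$
If $\|f\|\le1$, then $f-f^{[\eta]}$ has at most $\eta^{-p}$ nonzero coordinates. Therefore
$$|\langle u,\phi(f)-\phi(f^{[\eta]})\rangle|\le\eta^{-p}\|u\|_\infty,\qquad|\langle f-f^{[\eta]},\phi(u)\rangle|\le\eta^{-p}\|u\|_\infty^{p-1}.\tag{4}$$

Suppose $r=0$. Apply (3) and (4) to $U=x^*\otimes u$ with $\|x^*\|=\|u\|=1$. This gives $n_G\le r_\eta^{p-1}+\eta^{-p}\|u\|_\infty$. Since $\Gamma$ is infinite, $\|u\|_\infty$ can be arbitrarily small. Letting then $\eta\to0$ gives $n_G=0$.

Suppose $r>0$. Choose $f_k\in S_{1/k}$ such that $g_k=f_k^{[1/k]}$ satisfies $\|g_k\|\to r$. Since $\|g_k\|_\infty\to0$, for large $k$ we can partition the support of $g_k$ so that
$$g_k=\sum_{i=1}^N\xi_{k,i}u_{k,i},\qquad\xi_{k,i}\to r\xi_i,$$
with $u_{k,1},\dots,u_{k,N}$ disjointly supported unit vectors. Note that $\|u_{k,i}\|_\infty\to0$.

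Let $\tilde A_k$ be the corresponding operator of Lemma 1. Then $\|\tilde A_kf_k\|=\|\tilde A_kg_k\|\to r\|A\xi\|$, so
$$n_G\,r\,\|A\xi\|\le\limsup_kv_G(\tilde A_kG).\tag{5}$$
The right side is at most $v(A)$ by (F2). As $A$ and $\xi$ are arbitrary, $n_G\le n_p/r$.

If $A$ has zero diagonal, then (4) shows that, for fixed $\eta$,
$$Q_{\tilde A_k}(f)-Q_{\tilde A_k}(f^{[\eta]})\to0\quad\text{uniformly for }\|f\|\le1.$$
By (3), the right side of (5) is then at most $r_\eta^p\,v(A)$ for every $\eta$. Using the zero-diagonal matrix with numerical radius $m_p$, we obtain $n_G\le r^{p-1}m_p$. The two estimates combine to give
$$n_G^{\,p}\le(n_p/r)^{p-1}\,r^{p-1}m_p=n_p^{\,p-1}m_p .$$

**Operators out of $E$.** Given $G:E\to Y$, apply the arguments above to $G^*:Y^*\to E^*$, with $q$ in place of $p$. The only test operators needed are $TG^*=(GT^*)^*$ and rank-one operators $y\otimes u$, where we may take $y\in Y$. Each is the adjoint of some $U\in\mathcal L(E,Y)$, and $n_G\|U^*\|\le v_{G^*}(U^*)$ by (F1). So the resulting bounds hold for $n_G$ itself.

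**Part (c).** Take $Z$ from (F4), and let $X=Z\widehat\otimes_\pi E$ and $Y=\mathcal L(Z,E)$. The spaces $\mathcal L(X,E)$, $\mathcal L(E,Y)$ and $\mathcal L(Z,\mathcal L(E))$ are isometric, since each is the space of bounded bilinear maps $Z\times E\to E$. By (F3), the index of the last space at $z^*\otimes\mathrm{Id}_E$ is $n(Z^*,z^*)\,n_p$. This takes every value in $[0,n_p]$. ∎

## 4. Proof of Theorem B

### 4.1. The bound for all $p$

We may assume $p>2$. Let $A$ be a real matrix on $\ell_p^N$, with diagonal part $D$. For disjointly supported unit vectors $u,w$, put $b=\langle Au,\phi(w)\rangle$ and $c=\langle Aw,\phi(u)\rangle$. Subtracting $Q_A(w-tu)$ from $Q_A(w+tu)$ gives
$$|tb+t^{p-1}c|\le v(A)(1+t^p)\qquad(0\le t\le1).$$
The same holds with $b$ and $c$ interchanged. Hence $\max(|b|,|c|)\le v(A)/M_p$.

We now use the standard decoupling argument. Let the random set $I$ contain each index independently with probability $1/q$. For unit vectors $x\in\ell_p^N$ and $y\in\ell_q^N$, Hölder's inequality gives
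$$\frac{|\langle(A-D)x,y\rangle|}{pq}=\big|\mathbb E\langle A(1_Ix),1_{I^c}y\rangle\big|\le\frac{v(A)}{M_p}\,\mathbb E\big(\|1_Ix\|_p\|1_{I^c}y\|_q\big)\le\frac{v(A)}{M_p}\,q^{-1/p}p^{-1/q}.$$
Thus $\|A-D\|\le v(A)/(\kappa_pM_p)$. Since $\|D\|\le v(A)$, part (a) follows.

### 4.2. Reduction to a scalar inequality

Estimating the diagonal separately loses too much for (b) and (c). Instead, we test $A$ on random vectors with prescribed mean.

For $a,d\in\mathbb K$ and $\sigma\in\mathbb T$, define
$$h_\sigma(z)=\operatorname{Re}\big[\sigma\phi(z)\big(1+d(z-a)\big)\big]-|z|^p,\qquad\Delta_\sigma(a,d)=\sup_F\ \mathbb Eh_\sigma(F)-h_\sigma(a).$$
The supremum is over finitely valued random variables with $\mathbb EF=a$. Thus $\Delta_\sigma\in[0,\infty]$, and it is lower semicontinuous in $\sigma$. Let $\Delta(a,d)$ be its mean over $\sigma\in\mathbb T$, with respect to Haar probability.

**Lemma 2.** *Let $c,\varepsilon>0$. If $\Delta(a,d)+\varepsilon a^p\ge c$ whenever $a\ge0$ and $|d|\le1$, then $n_p^{\,p}\ge c/(1+\varepsilon)$.*

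*Proof.* For $\omega\in\mathbb T$, the substitution $(a,d,\sigma,z)\mapsto(\omega a,\bar\omega d,\omega\sigma,\omega z)$ preserves $h_\sigma(z)$. So $\Delta(a,d)+\varepsilon|a|^p\ge c$ for all $a\in\mathbb K$ and $|d|\le1$.

Let $A$ be a matrix with $v(A)\le1$, so that $|A_{ii}|\le1$. Fix $x$, put $y=Ax$, and set
$$H_i(z)=\operatorname{Re}\big[\sigma\phi(z)\big(y_i+A_{ii}(z-x_i)\big)\big]-|z|^p.$$
For independent $F_i$ with $\mathbb EF_i=x_i$, inequality (2) gives $\sum_i\mathbb EH_i(F_i)\le0$.

If $y_i=0$, take $F_i=x_i$. If $y_i\ne0$, then $H_i(y_iz)=|y_i|^ph_\sigma(z)$ with $a=x_i/y_i$ and $d=A_{ii}$. Optimizing each $F_i$ separately yields
$$\sum_{y_i\ne0}|y_i|^p\Delta_\sigma(x_i/y_i,A_{ii})\le-\sum_iH_i(x_i)=\|x\|^p-\operatorname{Re}\sigma Q_A(x).$$
Averaging over $\sigma$ removes the last term. Hence $c\|Ax\|^p\le(1+\varepsilon)\|x\|^p$. ∎

For the rest of this section $p$ is large, and all error terms are uniform in $a,d,\sigma$. Put
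$$\rho=\frac{\log p}p,\qquad\tau=1-\frac1p,\qquad\lambda=\tau^{p-1}(1-\tau)=\kappa_p^{\,p}=\frac{1+O(1/p)}{ep}.$$
The definition of $h_\sigma$ gives
$$h_\sigma(\sigma R)=R^{p-1}\big(1-R+\operatorname{Re}[d(\sigma R-a)]\big)\qquad(R>0),\tag{6}$$
$$|h_\sigma(z)|\le4|z|^{p-1}\qquad(|z|,|a|,|d|\le1).\tag{7}$$

### 4.3. The real case

For $0\le t\le1$,
$$\frac{t-t^{p-1}}{1+t^p}\le\frac{t(1-t^p)}{1+t^p}\le\frac t{1+2t^p}\le2^{-1/p}\kappa_p .$$
Hence $n_p^{\,p}\le M_p^{\,p}\le\lambda/2$. By Lemma 2, part (b) follows once we show
$$\Delta(a,d)+3\rho a^p\ge\tfrac\lambda2\big(1-O(p\rho^2)\big)\qquad(a\ge0,\ |d|\le1).\tag{8}$$
If $a\ge\tau$, then $3\rho a^p\ge3\rho(p-1)\lambda\ge\lambda$. So assume $0\le a<\tau$.

**Case 1: $d\ge-6\rho$.** Put $s=1-2\rho<\tau$, so that $s^{p-1}=O(p^{-2})$. For $\sigma=\pm1$, let
$$w_\sigma=\frac{\max(s+\sigma a,0)}{\tau+s}\in[0,1].$$
Considering $a\le s$ and $a>s$ separately shows that
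$$h_\sigma(a)=\sigma a^{p-1}-a^p\le s^{p-1}+3\rho a^p.$$
If $s+\sigma a\ge0$, let $F$ equal $\sigma\tau$ with probability $w_\sigma$, and $-\sigma s$ otherwise. Its mean is $a$. By (6) and (7),
$$\Delta_\sigma(a,d)+3\rho a^p\ge\lambda w_\sigma\big(1+pd(\sigma\tau-a)\big)-5s^{p-1}.\tag{9}$$
If $s+\sigma a<0$, then $w_\sigma=0$ and (9) is trivial.

We have $w_1+w_{-1}\ge2s/(\tau+s)\ge1-2\rho$. Moreover,
$$\sum_{\sigma=\pm1}w_\sigma(\sigma\tau-a)=\begin{cases}2a(\tau-s)/(\tau+s),&a\le s,\\ w_1(\tau-a),&a>s,\end{cases}$$
and this lies in $[0,2\rho]$ in both cases. Averaging (9) gives
$$\Delta(a,d)+3\rho a^p\ge\tfrac\lambda2(1-2\rho-12p\rho^2)-O(p^{-2}),$$
which implies (8).

**Case 2: $d<-6\rho$.** Take $\sigma=-1$ and $R=1+3\rho$. By (6),
$$h_{-1}(-R)\ge3\rho R^{p-1}=(3+o(1))\rho p^3.$$
Let $F$ equal $-R$ with probability $p^{-3}$, and $z_0$ otherwise, where $z_0$ is chosen so that $\mathbb EF=a$. Then $a\le z_0\le a+3p^{-3}\le1$. The function $h_{-1}$ is $4p$-Lipschitz on $[0,1]$, and $h_{-1}(a)\le0$. Therefore
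$$\Delta_{-1}(a,d)\ge(3+o(1))\rho-12p^{-2}\ge\lambda .$$
Since $\Delta_1\ge0$, we get (8). This proves (b).

### 4.4. The complex case: lower bound

By Lemma 2, it suffices to prove $\Delta(a,d)+a^p\ge c\lambda\sqrt\rho$ for an absolute $c>0$. If $a\ge1-\frac43\rho$, then $a^p\ge(1-o(1))p^{-4/3}$, which is enough. So assume $0\le a\le1-\frac43\rho$.

Let $\theta_0=\arccos(a/\tau)\in(0,\pi/2]$. Since $1-\cos\theta_0\ge\rho$, we have $\theta_0\ge\sqrt{2\rho}$. For $d=\alpha+i\beta$ and $\sigma=e^{i\theta}$,
$$\operatorname{Re}[d(\sigma\tau-a)]=\alpha\tau(\cos\theta-\cos\theta_0)-\beta\tau\sin\theta .$$
Both terms are nonnegative throughout one of the four intervals $\pm[\theta_0/2,\theta_0]$, $\pm[\theta_0,3\theta_0/2]$. Fix $\theta$ in that interval. By (6), $h_\sigma(\sigma\tau)\ge\lambda$.

Concavity of the sine gives $1-\cos\theta\le\frac94(1-\cos\theta_0)$. Hence
$$|\sigma\tau-a|^2\le(\tau-a)^2+\tfrac92a(\tau-a)\le\tfrac94(\tau^2-a^2).$$
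Define $z_0$ by $a=\frac1{11}\sigma\tau+\frac{10}{11}z_0$. Then
$$\tau^2-|z_0|^2=\tfrac{11}{10}\Big(\tau^2-a^2-\tfrac1{10}|\sigma\tau-a|^2\Big)\ge0.85\,(\tau^2-a^2)\ge2.2\,\rho,$$
because $\tau^2-a^2\ge(\frac83-o(1))\rho$. Thus $|z_0|^{p-1}=O(p^{-1.1})$. Also $a^{p-1}=O(p^{-4/3})$.

Let $F$ equal $\sigma\tau$ with probability $1/11$, and $z_0$ otherwise. By (7),
$$\Delta_\sigma(a,d)\ge\lambda/11-O(p^{-1.1})\ge\lambda/12 .$$
This holds on an arc of Haar measure $\theta_0/(4\pi)$. So $\Delta(a,d)\ge\lambda\sqrt{2\rho}/(48\pi)$, as required.

### 4.5. The complex case: upper bound

As in [7], we add a diagonal operator to a rank-one operator. Here the diagonal entries are spread over a whole circle. Let $\delta=1/\log p$ and $k>0$. On the $L_p$-space $\mathbb C\oplus_pL_p(\mathbb T)$, with Haar probability on $\mathbb T$, define
$$T(z,g)=\big(0,\ \zeta\mapsto kz+\delta\zeta g(\zeta)\big).$$
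For $b\ge0$ and $c>0$ we have $\max_{t\ge0}(bt^{p-1}-ct^p)=\lambda b^pc^{1-p}$. So for every $\sigma\in\mathbb T$,
$$\operatorname{Re}\sigma Q_T(z,g)-\|g\|^p\le\int_{\mathbb T}\Big(k|z||g|^{p-1}-(1-\delta\operatorname{Re}\sigma\zeta)|g|^p\Big)\le\lambda k^pJ\,|z|^p,$$
where
$$J=\frac1{2\pi}\int_{-\pi}^\pi(1-\delta\cos\theta)^{1-p}\,d\theta.$$
Choose $k^p=1/(\lambda J)$. Then $v(T)\le1$.

For $|\theta|\le\pi$,
$$1-\delta\cos\theta\ge(1-\delta)\big(1+\delta(1-\cos\theta)\big)\ge(1-\delta)e^{\delta\theta^2/\pi^2}.$$
A Gaussian integral now gives $J\le(1-\delta)^{1-p}(p\delta)^{-1/2}$ for large $p$. Hence $k^p\ge(1-\delta)^{p-1}B$, where $B=1/(\lambda\sqrt\rho)$.

Testing $T$ on pairs $(z,b\bar\zeta)$ with $z,b\ge0$ shows that $\|T\|^q\ge k^q+\delta^q$. By the weighted arithmetic–geometric mean inequality,
$$\|T\|^q\ge(1-\delta)B^{1/(p-1)}+\delta\cdot\delta^{1/(p-1)}\ge\big(B^{1-\delta}\delta^\delta\big)^{1/(p-1)}.$$
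Since $B\le p^2$, we have $B^{-\delta}\ge e^{-2}$. Also $\delta^\delta\ge1/2$. Therefore
$$n_p^{\,p}\le\|T\|^{-p}\le2e^2\lambda\sqrt\rho .$$
Together with §4.4, this proves (c). ∎

## 5. Proof of Theorem C

Put $\mu_t=G^*\delta_t$ for $t\in K_2$. The map $t\mapsto\mu_t$ is weak\* continuous. For every $U:C(K_1)\to C(K_2)$ we have $\|U\|=\sup_t\|U^*\delta_t\|$.

The set $\mathcal E=\{\omega\delta_s:\omega\in\mathbb T,\ s\in K_1\}$ is weak\* compact and homeomorphic to $\mathbb T\times K_1$. So $G$ has the stated form exactly when every $\mu_t$ lies in $\mathcal E$. In that case $n_G=1$ by (F1), because $\max_{\sigma\in\mathbb T}\|\omega\delta_s+\sigma\nu\|=1+\|\nu\|$ for every measure $\nu$.

Now assume $n_G>0$. Since $\mathcal E$ is closed, the following two steps show that every $\mu_t$ lies in $\mathcal E$.

**Step 1: the set $\{t:\|\mu_t\|=1\}$ is dense.** The sets $O_k=\{t:\|\mu_t\|>1-1/k\}$ are open, by lower semicontinuity of the norm. Suppose some $O_k$ is not dense. Choose a norm-one $\psi\in C(K_2)$ vanishing on $O_k$, and let $U=\delta_s\otimes\psi$ for some $s\in K_1$. Then $\|G+zU\|\le1$ for $|z|\le1/k$. By (F1), $v_G(U)=0$, a contradiction. Baire's theorem now gives the claim.

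**Step 2: if $\|\mu_{t_0}\|=1$, then $\mu_{t_0}\in\mathcal E$.** Otherwise $|\mu_{t_0}|$ is not a point mass. So there is a real $g\in C(K_1)$ with
$$\|g\|\le1,\qquad\int g\,d|\mu_{t_0}|=0,\qquad b:=\int|g|\,d|\mu_{t_0}|>0 .$$
For both signs and all $t$,
$$\pm\int g\,d|\mu_t|\ge\|(1\pm g)\mu_t\|-1 .$$
The right side is lower semicontinuous in $t$ and vanishes at $t_0$. Hence $\int g\,d|\mu_t|\to0$ as $t\to t_0$.

Given $\varepsilon>0$, choose a continuous $\psi:K_2\to[0,1]$ with $\psi(t_0)=1$ and $\psi(t)\,\big|\int g\,d|\mu_t|\big|\le\varepsilon$ for all $t$. Put $Uf=\psi\cdot G(gf)$. Then $\|U\|\ge\|g\mu_{t_0}\|=b$. Using $|1+w|\le1+\operatorname{Re}w+|w|^2/2$, we get
$$\|G+zU\|=\sup_t\int|1+z\psi(t)g|\,d|\mu_t|\le1+\varepsilon|z|+|z|^2/2 .$$
By (F1), $n_Gb\le v_G(U)\le\varepsilon$. As $\varepsilon$ is arbitrary, this contradicts $n_G>0$. ∎

## Appendix: the real inequality $n_p<M_p$

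This inequality is due to Colbrook [6]. It is used above only to see that Theorem A(b) is strictly stronger than (1). Since [6] is unpublished, we include a proof, using his perturbation mechanism as described in [7].

Assume $p>2$, and put $\omega(a,b)=a\phi(b)-b\phi(a)$. The function $\omega(1,b)/(1+|b|^p)$ is invariant under $b\mapsto-1/b$ and is positive exactly on $(-1,0)\cup(1,\infty)$. At $b=e^{2z/p}$, $z>0$, it equals $\sinh((1-2/p)z)/\cosh z$ (compare [5]), whose logarithm has negative second derivative. So its maximum $M_p$ is attained at exactly two points, $-t$ and $1/t$ with $0<t<1$, and both maxima are nondegenerate.

Let $s=t^2$ and $\gamma=(s-s^{p-1})/(1-s^p)<1$. On $\mathbb R^3$ with $\|(a,b,c)\|^p=2|a|^p+|b|^p+|c|^p$, define
$$T_\varepsilon(a,b,c)=\Big(-\tfrac{b+c}2,\ a-\varepsilon(c+\gamma b),\ a+\varepsilon(b+\gamma c)\Big).$$
Then $Q_{T_\varepsilon}=Q_0+\varepsilon Q_1$, where
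$$Q_0=\omega(a,b)+\omega(a,c),\qquad Q_1=\omega(b,c)-\gamma(|b|^p-|c|^p).$$
On the unit sphere $|Q_0|\le M_p$. Equality holds only at multiples of $(\pm1,b,c)$ with $b,c\in\{-t,1/t\}$. These maxima are nondegenerate, and $Q_1$ vanishes at each of them by the choice of $\gamma$. By compactness, $Q_1^2\le C(M_p-|Q_0|)$ on the sphere for some $C$. Thus $v(T_\varepsilon)\le M_p+C\varepsilon^2/4$.

Testing on the vectors $(1,h,-h)$ gives $\|T_\varepsilon\|^q\ge1+(1-\gamma)^q\varepsilon^q$. Since $q<2$, we get $v(T_\varepsilon)/\|T_\varepsilon\|<M_p$ for small $\varepsilon>0$. ∎

## References

1. V. Kadets, M. Martín, J. Merí, A. Pérez, A. Quero, *On the numerical index with respect to an operator*, Dissertationes Math. 547 (2020). Numbering follows arXiv:1905.12257.
2. M. Martín, J. Merí, M. Popov, *On the numerical index of real $L_p(\mu)$-spaces*, Israel J. Math. 184 (2011); arXiv:0903.2704.
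3. M. Martín, J. Merí, M. Popov, *On the numerical radius of operators in Lebesgue spaces*, J. Funct. Anal. 261 (2011); arXiv:1011.4785.
4. M. Martín, J. Merí, M. Popov, B. Randrianantoanina, *Numerical index of absolute sums of Banach spaces*, J. Math. Anal. Appl. 375 (2011).
5. R. Chiclana, *The numerical index of two-dimensional real $\ell_p$ spaces*, arXiv:2606.01675.
6. M. Colbrook, *A strict numerical-index bound for real Lebesgue spaces*, manuscript, November 2026, as reported in [7].
7. M. A. Perelmuter, *A strict numerical-index bound for complex Lebesgue spaces*, arXiv:2611.39571.
8. G. Choi, M. Han, M. Jung, *The numerical index with respect to a Lipschitz map*, arXiv:2611.20406.
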